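\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\proof{\smallskip\noindent {\it Proof --- \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1 --- \ }}
\def\endproof{\hfill$\square$\medskip}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\s{\sigma}
\def\eps{\varepsilon}
\def\TD{\mathrm{TD}}
\def\RTD{\mathrm{RTD}}

\title{Sorting by Transpositions and a Few Reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every permutation of $n$ letters can be sorted by $(\frac12+\eps)n$ block
transpositions and a number of reversals that depends only on~$\eps$.
As a corollary, the reversal and transposition diameter of the symmetric
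group is $(\frac12+o(1))n$.
\end{abstract}

\section{Introduction}
\label{se:intro}

This paper determines, to first order, how many reversals and block
transpositions are needed to sort a permutation in the worst case.

Write a permutation $\pi\in S_n$ as a word $\pi_1\cdots\pi_n$.
A {\it transposition\/} exchanges two adjacent blocks of this word, and
a {\it reversal\/} writes one block backwards.  The letters carry no signs.
Let $\TD(n)$ be the diameter of $S_n$ with respect to transpositions, and
let $\RTD(n)$ be its diameter when both operations are allowed.
Sorting by transpositions was introduced by Bafna and Pevzner~\cite{BP}.
The distance with both operations was studied by Walter, Dias, and
Meidanis~\cite{WDM}.  Both are standard models of genome rearrangement,
see~\cite{FLRTV}.  For $n\geq 9$ it is known that
\begin{equation}
\label{eq:known}
\left\lfloor \frac n2\right\rfloor\leq \RTD(n)\leq \TD(n)\leq
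\left\lfloor \frac{2n-2}{3}\right\rfloor .
\end{equation}
The upper bound was proved in 2001 by Eriksson, Eriksson, Karlander,
Svensson, and W\"astlund~\cite{EEKSW}.  The lower bound is due to Cranston,
Sudborough, and West~\cite{CSW}.

For each of the two diameters, it has been an open problem to close the gap
between the coefficients $1/2$ and $2/3$.  We solve this problem for
$\RTD(n)$: the coefficient is~$1/2$.  Moreover, a bounded number of
reversals is enough to come within any given $\eps$ of this value.
Our proof does need these few reversals, and the problem for $\TD(n)$
remains open.

The best earlier upper bound that we know for either diameter is that of
Silva, Kowada, Rocco, and Walter~\cite{SKRW}, who lowered the right-hand
side of~(\ref{eq:known}) by one for $n\equiv1\pmod 3$, $n\geq16$.
The best lower bound for $\TD(n)$ is $\lfloor (n+1)/2\rfloor+1$ for
$n\geq12$, see~\cite{EH,CKHF}.  The decreasing permutation is sorted
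in~\cite{EEKSW} by moving its letters in symmetric pairs, and the procedure
of Section~\ref{se:mirror} is a relative of that algorithm.

\section{Tours and switches}
\label{se:tours}

We use the cyclic description of transpositions, cf.~\cite{EEKSW,MD,SKRW}.
Let $V=\{0,1,\dots,n\}$ and $N=n+1$.  We view a permutation $\ga$ of $V$ as
the directed graph with edges $x\to\ga(x)$, and write $c(\ga)$ for its
number of cycles.  A {\it tour\/} is a permutation with one cycle.
To sort $\pi$ is to transform the tour $\al=(0,\pi_1,\dots,\pi_n)$ into the
tour $\be=(0,1,\dots,n)$.

A {\it switch\/} is a $3$-cycle $(a,b,c)$.  To apply it to $\ga$ is to
replace the edges leaving $a,b,c$ by
$$
a\to\ga(b),\qquad b\to\ga(c),\qquad c\to\ga(a).
$$
The switch is {\it valid\/} on a tour $\la$ if $a,b,c$ occur on $\la$ in
this cyclic order.  We need three elementary properties.

{\it
\begin{enumerate}
\item[{\bf 1.}] {\rm (Switches)} \
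The valid switches are exactly the transpositions.  If a switch is invalid,
then it closes each of the three arcs obtained by cutting $\la$ after
$a$, $b$, and~$c$ into a cycle.
\item[{\bf 2.}] {\rm (Directed edges)} \
Two tours that differ at $k$ letters are connected by at most $k$
transpositions.
\item[{\bf 3.}] {\rm (Undirected edges)} \
If all but $k$ edges of a tour $\la$ occur in a tour $\la'$ in one direction
or the other, then $\la$ and $\la'$ are connected by at most $2k+4$
transpositions and at most one reversal.
\end{enumerate}}

The first property is immediate.  For the second, we may assume that the
target is~$\be$.  If $0,\dots,a$ is the longest sorted prefix, move the
maximal block $a+1,a+2,\dots$ behind~$a$.  This creates an edge of $\be$ and
destroys none.  For the third, cut $\la$ at the $k$ edges and on both sides
of~$0$.  Bring together the segments that run backwards in $\la'$, reverse
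them all at once, and put the segments in the order of~$\la'$.
By~{\bf 2}, each of the two rearrangements takes at most $k+2$
transpositions.

A {\it tour of\/} $\ga$ is a tour that differs from $\ga$ at no more than
$c(\ga)$ letters.  We get one by opening the cycles of $\ga$ and
concatenating them.  Let $d(\ga,\ga')$ be the largest transposition distance
between a tour of $\ga$ and a tour of~$\ga'$.  This function satisfies the
triangle inequality.  By~{\bf 2}, if $\ga$ and $\ga'$ differ at $k$ letters,
then
\begin{equation}
\label{eq:close}
d(\ga,\ga')\leq k+c(\ga)+c(\ga').
\end{equation}

\section{The diameter}
\label{se:main}

\begin{theorem}
\label{th:main}
For any $\eps>0$ there is a constant $C(\eps)$ such that, for all $n$, every
permutation in $S_n$ can be sorted by at most $(\frac12+\eps)n$
transpositions and at most $C(\eps)$ reversals.
\end{theorem}

\begin{corollary}
\label{cor:diam}
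We have $\RTD(n)=(\frac12+o(1))\,n$.
\end{corollary}

\proof
The upper bound follows from Theorem~\ref{th:main}.  For completeness we
recall the lower bound from~\cite{CSW}.  Count the pairs of neighbors of
opposite parity in $0,\pi_1,\dots,\pi_n,n+1$.  The parity of this count is
fixed by the two end letters.  An operation replaces at most three pairs, so
it raises the count by at most two.  The count is $n+1$ for the identity,
and it is at most $2$ if $\pi$ lists the even letters first.
\endproof

Letting $\eps$ tend to zero slowly, we obtain another form of the theorem.

\begin{corollary}
Let $f(n)\geq0$ be any function that tends to infinity.  Every permutation
in $S_n$ can be sorted by at most $(\frac12+o(1))n$ transpositions and at
most $f(n)$ reversals.
\end{corollary}

\begin{remark}
{\rm
(Weighted sorting) \
Let a transposition cost $1$ and a reversal cost a fixed amount $w\geq1$.
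However large $w$ is, the worst-case cost of sorting is $(\frac12+o(1))n$.
}
\end{remark}

\begin{remark}
{\rm
(Plan of the proof) \
A permutation and its mirror image can be sorted together, with one
transposition for each pair of letters (Section~\ref{se:mirror}).
A large permutation has few kinds of small neighborhoods, so almost every
letter has a distant partner that can play the part of its mirror image
(Section~\ref{se:partners}).  The resulting moves fall into a bounded number
of rounds, and one reversal before each round turns the letters in the
required directions (Section~\ref{se:rounds}).  The moves may break the tour
into several cycles.  Section~\ref{se:few} shows that this costs little when
the cycles are few.
}
\end{remark}

\section{Permutations with few cycles}
\label{se:few}

\begin{proposition}
\label{prop:few}
For any $\eta>0$ there is $\delta>0$ with the following property.
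Let $\ga'$ be obtained from a permutation $\ga$ of $V$ by $m$ disjoint
switches.  Suppose that every subset of these switches, applied to $\ga$,
gives at most $\delta N$ cycles.  Then $d(\ga,\ga')\leq m+\eta N$.
\end{proposition}

Call a family of disjoint switches {\it separated\/} on a tour if there are
three disjoint arcs of the tour, each containing one letter of every switch.

\begin{lemma}
\label{le:separated}
Suppose that $(2k)^4$ invalid switches form a separated family on a tour.
After at most six transpositions, we can apply $2k$ of them one after
another so that each is valid in its turn.
\end{lemma}

\proof
All the switches are invalid, so we can write them as $(a_i,b_i,c_i)$ with
the $a_i$ in one arc, the $b_i$ in a second, and the $c_i$ in the third.
By the Erd\H os--Szekeres theorem~\cite{ES}, any $q^2$ distinct numbers
contain a monotone subsequence of length~$q$.  Using it twice, we select and
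number $2k$ switches so that each of the sequences $(a_i)$, $(b_i)$, $(c_i)$
is monotone in its arc.

Suppose that the three sequences do not all have the same direction.
Let $I,J,K$ be the subarcs spanned by the unused $a_i$, $b_i$, $c_i$.
One transposition puts them in the cyclic order $I,J,K$.  Now apply the
switches in the order of their numbers.  Some increasing sequence is
cyclically followed by a decreasing one.  After each switch, the remainders
of these two subarcs have stayed in one uncut block, and the remainder of
the third is uncut and is not between them.  So the cyclic order $I,J,K$
persists, and all $2k$ switches are valid.

Otherwise we may assume that all three sequences increase.  Let $I,J,K$ be
the subarcs spanned by the first $k$ switches, and $I',J',K'$ those spanned
by the last~$k$.  By property~{\bf 2}, six transpositions put them in the
cyclic order $I,I',J,K',K,J'$.  Now the first family is valid and the second
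is invalid.  The first unused switch of either family cuts the tour into
three blocks, each containing the remainder of one primed and one unprimed
subarc.  If valid, it therefore reverses the cyclic order of both triples,
and primed and unprimed subarcs still alternate.  So we can use the two
families alternately.
\endproof

\proofof{Proposition~\ref{prop:few}}
We will choose a large integer $k$, then a large multiple $T$ of $4$, and
then~$\delta$.  We maintain a permutation $\kappa$, initially $\ga$, and a
tour $\la$, initially any tour of~$\ga$.  Let $F$ be the set of letters at
which they differ.  Perform the following steps as long as possible, always
taking the first one that applies.
\begin{enumerate}
\item[(a)] If $|F|>2\delta N$, transform $\la$ into a tour of $\kappa$.
\item[(b)] If an unused switch is valid on $\la$, apply it to $\la$ and
to~$\kappa$.
\item[(c)] If $(2k)^4$ unused switches are separated on $\la$, use
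Lemma~\ref{le:separated}.  Apply the preliminary transpositions to $\la$,
and the $2k$ switches to $\la$ and to~$\kappa$.
\end{enumerate}

A switch applied to both $\la$ and $\kappa$ does not change $|F|$.
Step~(c) occurs at most $N/(6k)$ times.  In all, its preliminary
transpositions number at most $N/k$ and raise $|F|$ by at most $3N/k$.
Step~(a) lowers $|F|$ by at least $|F|-\delta N$, and it costs at most
$|F|+\delta N\leq3(|F|-\delta N)$ transpositions.  So the whole process
costs at most
\begin{equation}
\label{eq:process}
m+10N/k+3\delta N .
\end{equation}

At the end $|F|\leq2\delta N$, and all unused switches are invalid.  For each
of them, let $(u,v]$ be the shortest of the three arcs into which it
cuts~$\la$.  We count these switches in three classes.

I. The arc $(u,v]$ has length at least $T$.  Then its length lies in
$[4s,8s)$ for some $s=2^iT/4$, $i\geq0$.  For each such $s\leq N$, divide
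$\la$ into at most $2N/s$ intervals of length $s$, one of which may be
shorter.  Given the interval of $u$, there are at most ten choices for the
interval of~$v$.  These two intervals are distinct, and the third letter of
the switch lies neither in them nor between them.  So the switches with
given intervals form a separated family.  Summing over $s$, we see that this
class has at most $160(2k)^4N/T$ switches.

II. The arc is shorter than $T$, and $[u,v)$ meets $F$.  This class has at
most $T|F|\leq2T\delta N$ switches.

III. The arc is shorter than $T$, and $[u,v)$ misses $F$.  Applied to
$\kappa$, such a switch closes $(u,v]$ into a cycle.  This cycle survives
all other switches with no letter in $(u,v]$.  Say that two switches of this
class conflict if one has a letter in the arc of the other.  Every subgraph
of the conflict graph has average degree at most $2T$, so the graph is
$(2T+1)$-colorable.  Applying all switches of one color to $\kappa$ gives a
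separate cycle for each of them.  Hence this class has at most
$(2T+1)\delta N$ switches.

Let $M$ be the sum of these three bounds.  We can pass from $\la$ to any
tour of $\ga'$ by at most $3M+3\delta N$ transpositions.  Together
with~(\ref{eq:process}), this is at most $m+\eta N$ for suitable $k$, $T$,
and~$\delta$.
\endproof

The next lemma is a form of the familiar greedy construction of graphs of
large girth, cf.~\cite{ESa}.  Graphs may have loops and multiple edges.

\begin{lemma}
\label{le:girth}
Let $H$ be a graph of maximum degree at most $\Delta$.  Let $P_1,\dots,P_h$
be disjoint sets of vertices, and let $Q_1,\dots,Q_h$ also be disjoint sets
of vertices.  For any $\ell$, we can add to $H$ a matching between $P_i$ and
$Q_i$ for each $i$ so that no added edge lies on a cycle of length at
most~$\ell$, and the $i$-th matching has at least
$\min(|P_i|,|Q_i|)-(\Delta+2)^{\ell+1}$ edges.
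\end{lemma}

\proof
As long as possible, join an unmatched $p\in P_i$ to an unmatched $q\in Q_i$
at distance greater than $\ell$ in the current graph.  No step creates a
short cycle.  Degrees stay at most $\Delta+2$.  If $p\in P_i$ is unmatched
at the end, then all unmatched vertices of $Q_i$ are within distance $\ell$
of~$p$.
\endproof

We need a version of Proposition~\ref{prop:few} in which the switches are
divided into {\it batches\/} $B_1,\dots,B_D$.  A {\it state\/} is a
permutation obtained from $\ga$ by applying, for some $i$, all switches of
$B_1,\dots,B_{i-1}$ and a subset of~$B_i$.

\begin{corollary}
\label{cor:batches}
For any $\eta>0$ and $D$ there is $\ell$ such that the following holds for
large~$N$.  Let $\ga'$ be obtained from $\ga$ by $m$ disjoint switches in
$D$ batches, and let $E$ be a set of letters that belong to no switch.
Suppose that, in every state, every cycle of length at most $\ell$
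meets~$E$.  Then
$$
c(\ga),\,c(\ga')\leq|E|+\eta N,\qquad
d(\ga,\ga')\leq m+4|E|+\eta N .
$$
\end{corollary}

\proof
Take $\delta\leq\eta/8$ from Proposition~\ref{prop:few} for the error
$\eta/(2D)$, and take $\ell\geq2/\delta$.  Every state has at most
$|E|+\delta N$ cycles.

The edges that leave $V\setminus E$ in at least one state form a graph of
degree at most~$4$.  Apply Lemma~\ref{le:girth} to it with $P_1=E$ and
$Q_1=\ga(E)$, and complete the matching to a bijection $E\to\ga(E)$.
Let $\tilde\ga$ equal this bijection on $E$ and equal $\ga$ elsewhere.
In a state of $\tilde\ga$, a cycle of length at most $\ell$ must use one of
the boundedly many edges added in the completion.  So for large $N$ these
states have at most $\delta N$ cycles.  Let $\tilde\ga'$ be the last of
them.  Proposition~\ref{prop:few}, applied to each batch, gives
$d(\tilde\ga,\tilde\ga')\leq m+\eta N/2$.  By~(\ref{eq:close}), each of
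$d(\ga,\tilde\ga)$ and $d(\tilde\ga',\ga')$ is at most $2|E|+2\delta N$.
\endproof

\section{Mirror sorting}
\label{se:mirror}

Fix an integer $L\geq2$, and let $N\geq L$.  Put $\s=\al^{-1}\be$, so that
$\be x=\al\s x$.  Distances between letters are measured, ignoring
directions, in the graph with edges $x\to\al x$ and $x\to\be x$.

Mark every $L$-th letter on $\al$, on $\be$, and on each cycle of $\s$ of
length at least~$L$, so that any $L$ consecutive letters on these cycles
include a marked one.  The marked letters are the {\it anchors}.  There are
at most $6N/L$ of them.  A {\it chain\/} is a component of the graph with
edges $x\to\s x$, where $x$ is not an anchor.  It is either a path ending at
an anchor or a cycle without anchors, and it has at most $L$ letters.

Give each anchor the {\it time\/} $\infty$.  Give each other letter $x$ a
time $t(x)\in\{1,\dots,R\}$ so that
\begin{equation}
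\label{eq:time}
t(x)<t(\al x),\qquad
t(x)\ne t(y)\ \textrm{ if }\ 0<\mathrm{dist}(x,y)\leq5L .
\end{equation}
This is possible with $R$ depending only on~$L$.  Indeed, we can greedily
give the letters boundedly many labels so that letters within distance $5L$
have different labels.  Then order lexicographically the pairs (number of
$\al$-steps from the preceding anchor, label).  At time
$j\in\{0,\dots,R\}$, a letter $x$ is {\it placed\/} if $t(x)\leq j$, and it
is {\it open\/} if it is placed or is an anchor.  By~(\ref{eq:time}), if $y$
is placed, then $\al^{-1}y$ is open.

Suppose that each chain is colored black or white, together with its
letters.  The {\it $r$-type\/} of a letter is the isomorphism class of the
ball of radius $r$ around it, with its center, its directed $\al$-edges and
$\be$-edges, its times, and its colors.  Exchanging the two colors gives the
{\it opposite\/} type.  A {\it pairing\/} is an involution $\mu$ on a union
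of chains such that $\mu\s x=\s\mu x$ whenever $x$ is not an anchor, and $x$
and $\mu x$ always have opposite $22L$-types.  The letters in its domain are
{\it paired}.

Give every letter $x$ two {\it ends\/} $x^-$ and $x^+$.  A pairing defines,
for each time~$j$, a graph $G_j$ whose edges join ends of letters.
For a black paired letter $z$, put
$$
x=\s^{-1}z,\quad y=\al z=\be x,\qquad
z'=\mu z,\quad x'=\s^{-1}z',\quad y'=\al z' .
$$
Primed letters have the same times as unprimed ones, and $x'=\mu x$ unless
$x$ is an anchor.  The pair $\{z,z'\}$ contributes the following edges
to~$G_j$:
\begin{equation}
\label{eq:table}
\begin{array}{c|c|c|l}
 & x\textrm{ placed} & z\textrm{ open} & \textrm{edges}\\ \hline
\textrm{(i)}   & \textrm{no}  & \textrm{no}  & z^+y^-,\ \ z'^+y'^- \\
\textrm{(ii)}  & \textrm{yes} & \textrm{no}  & x^+y^-,\ \ x'^+z^+,\ \ z'^+y'^- \\
\textrm{(iii)} & \textrm{no}  & \textrm{yes} & y^-y'^- \\
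\textrm{(iv)}  & \textrm{yes} & \textrm{yes} & x^+y^-,\ \ x'^+y'^-
\end{array}
\end{equation}
Each end lies on at most one edge.  Indeed, $g^-$ is used only by the pair of
$\al^{-1}g$.  The end $g^+$ is used only by the pair of $g$ if $g$ is not
open, only by the pair of $\s g$ if $g$ is placed, and never if $g$ is an
anchor.

\begin{lemma}
\label{le:move}
The graph $G_j$ is obtained from $G_{j-1}$ by one {\rm move} for each black
paired letter $x$ with $t(x)=j$ and $\s x\ne x$.  The move replaces three
distinct edges, with some other ends $p,q,e$, as follows:
$$
x^+p,\ \ (\mu x)^+q,\ \ (\be x)^-e
\qquad\longmapsto\qquad
pq,\ \ x^+(\be x)^-,\ \ (\mu x)^+e .
$$
Different moves involve different edges.
\end{lemma}

\proof
Placing $x$ and $\mu x$ affects only the pairs of $x$ and of $\s x$.
If $\s x=x$, this pair passes from row (i) to row (iv), and its edges do not
change.  Otherwise $t(\s x)\ne j$ and $t(\s^{-1}x)\ne j$
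by~(\ref{eq:time}).  So the two pairs are distinct, and nothing else affects
them at time~$j$.  The pair of $x$ passes from (i) to (iii) or from (ii)
to~(iv).  In both cases the edges at $x^+$ and $(\mu x)^+$ disappear and
their other ends are joined.  The pair of $\s x$ passes from (i) to (ii) or
from (iii) to~(iv).  In both cases the edge $(\be x)^-e$ is replaced by
$x^+(\be x)^-$ and $(\mu x)^+e$.
\endproof

The model for all pairings is the {\it double\/} $V\sqcup\bar V$.  Here
$\bar V$ is a copy of $V$ with the same $\al$, $\be$, and times, but with
the colors exchanged, and the pairing is $x\leftrightarrow\bar x$.
Write $\widehat G_j$ for its graphs, and call their components
{\it strands}.  Figure~\ref{fig:double} shows an example.

\begin{figure}[ht]
$$
\begin{array}{ll}
\widehat G_0: & \bar0\ \bar3\ \bar1\ \bar4\ \underline{\bar2\ 2}\ 4\ 1\ 3\ 0\\[.04in]
\widehat G_1: & \bar0\ \bar3\ \bar1\ \underline{\bar4\ 4}\ 1\ \bar2\ 2\ 3\ 0\\[.04in]
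\widehat G_2: & \bar0\ \bar3\ \underline{\bar1\ 1}\ \bar2\ 2\ 3\ \bar4\ 4\ 0\\[.04in]
\widehat G_3: & \bar0\ \underline{\bar3\ \bar2\ \bar1\ 1\ 2\ 3}\ \bar4\ 4\ 0\\[.04in]
\widehat G_4: & \bar0\ \bar4\ \bar3\ \bar2\ \bar1\ 1\ 2\ 3\ 4\ 0
\end{array}
$$
\caption{The double of $\pi=2413$, with $V$ black and $0$ the only anchor.
The underlined block moves next.}
\label{fig:double}
\end{figure}

For an unplaced letter $g$, let $y,\be y,\dots,v=\be^{-1}g$ be the maximal
sequence of placed letters that precedes $g$ on~$\be$.  The {\it chunk\/} of
$g$ is the word $\bar v\cdots\bar y\,y\cdots v$.  It may be empty.

\begin{lemma}
\label{le:double}
Every strand of $\widehat G_j$ is a path, obtained as follows.  Take a word
$$
\bar g_k\cdots\bar g_1\,g_1\cdots g_k ,
$$
where $g_{i+1}=\al g_i$, the letter $\al^{-1}g_1$ is open,
$g_1,\dots,g_{k-1}$ are not open, and $g_k$ is an anchor.  Insert the chunk
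of $g_1$ between $\bar g_1$ and~$g_1$.  For $i>1$, insert the chunk of $g_i$
either between $g_{i-1}$ and $g_i$ or between $\bar g_i$ and
$\bar g_{i-1}$.  In particular, if bars are ignored, the strand lies within
distance $2L$ of~$g_k$.
\end{lemma}

\proof
By~(\ref{eq:time}), the displayed words partition the unplaced letters.
The chunks partition the placed letters.  The $\al$-predecessor of a placed
letter is open, so a nonempty chunk is a path: row~(iii) gives its middle
edge, and row~(iv) gives its other edges.  Rows (iii) and (iv) join
$\bar g_1^-$ to $g_1^-$ through the chunk of~$g_1$.  Rows (i) and (ii) join
$g_{i-1}^+$ to $g_i^-$ and $\bar g_{i-1}^+$ to $\bar g_i^-$, with the chunk
of $g_i$ on the side where the letter $g_{i-1}$ or $\bar g_{i-1}$ is black.
\endproof

A letter $g$ is directed {\it forward\/} if $g^-$ is its entrance and $g^+$
its exit, and {\it backward\/} in the other case.  If one of the copies
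$V,\bar V$ is directed forward and the other backward, then every edge of
every $\widehat G_j$ joins an exit to an entrance.

Fix $j\geq1$, and consider the move of a black letter $x$ in the double.
The {\it source\/} is the strand of $\widehat G_{j-1}$ that contains~$x$.
In it $x=g_1$, so $\bar x$, the chunk of $x$, and $x$ form a block $Z$ with
outer ends $\bar x^+$ and~$x^+$.  The {\it target\/} is the strand that
contains $\be x$.  The move takes $Z$ out and inserts it into the edge at
$(\be x)^-$, which lies outside~$Z$.  By Lemma~\ref{le:double}, two moves
with a common strand would have letters within distance $4L+2$.
This is excluded by~(\ref{eq:time}).

We now write the strands of $\widehat G_{j-1}$ as words.  If the source and
target of a move coincide, write this strand so that the edge at
$(\be x)^-$ comes after~$Z$.  If they differ, write the source followed by
the target, with $x$ and $\be x$ forward.  In both cases the move has the
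form
\begin{equation}
\label{eq:word}
P\,Z\,Q\,U\ \longmapsto\ P\,Q\,Z\,U ,
\end{equation}
and its new edges join exits to entrances.  Write each remaining strand as a
separate word that ends with its black anchor.  The {\it role\/} of a letter
in round $j$ consists of its direction, its position in its word, and the
lengths of $P,Z,Q$ in that word (zero if there is no move).

These rules do not distinguish $V$ from $\bar V$.  To find the word of a
letter $g$, we only need the strands that lie within distance $8L+2$ of~$g$.
Hence {\it the role of a letter depends only on its $20L$-type}.  Note also
that $g$ and $\bar g$ always have opposite directions.

\section{Distant partners}
\label{se:partners}

We return to $V$ itself.  Fix an integer $D$.  The constants in $O(\cdot)$
may depend on the fixed parameters, but not on $N$ or~$\pi$.

The {\it chain graph\/} has the chains as vertices.  For each letter $x$, it
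has edges from the chain of $x$ to the chains of $\al x$ and $\be x$.
A pairing maps chains onto chains, and we add one {\it pairing edge\/}
between any two paired chains.

\begin{proposition}
\label{prop:pairing}
There are a coloring and a pairing on $V$ such that only $O(\sqrt N)$
letters are unpaired, and no pairing edge lies on a cycle of length at most
$(2L+2)D$ in the chain graph.
\end{proposition}

\proof
List each chain in the order of $\s$, starting a cyclic chain at a letter
fixed in advance.  Color the chains independently and uniformly.  The type
of a chain is the list of the $22L$-types of its letters.  There are $O(1)$
such types.  For a type $\theta$ of black chains, let $P_\theta$ be the set
of chains of type $\theta$, and $Q_\theta$ the set of chains of the opposite
type.

The difference $|P_\theta|-|Q_\theta|$ is a sum of random variables with
values in $\{0,\pm1\}$, one for each chain.  Each has mean zero and is
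independent of all but $O(1)$ of the others.  So some coloring has
$\sum_\theta(|P_\theta|-|Q_\theta|)^2=O(N)$.  Apply Lemma~\ref{le:girth} to
these sets in the chain graph, whose degrees are at most~$4L$.  For two
matched chains, let $\mu$ exchange their $i$-th letters, for every~$i$.
\endproof

Fix this coloring and pairing, with their graphs~$G_j$.  Give each letter of
$V$ the roles that it has in the double.

\begin{lemma}
\label{le:roles}
Direct the letters according to their roles in round~$j$.  Then all edges of
$G_{j-1}$ and $G_j$ run from an exit to an entrance, and the moves of
Lemma~\ref{le:move} are disjoint switches.  The lengths of $P,Z,Q$ are the
same at both letters of an edge.  Every edge of $G_{j-1}$ raises the
position by one.  The letters of a switch have the last positions of $P$,
$Z$, and~$Q$, and its new edges lead from them to the first positions of
$Q$, $U$, and~$Z$, respectively.
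\end{lemma}

\proof
For a black paired letter $z$, compare the pair $\{z,\mu z\}$ in $V$ with
the pair $\{z,\bar z\}$ in the double.  At every time they are in the same
row of~(\ref{eq:table}).  The letters $x',y',z'$ have the same $20L$-types,
and hence the same roles, as $\bar x,\bar y,\bar z$.  So each edge that is
kept, removed, or created in round $j$ has the same ends and roles as an
edge of the same kind in the double.  All assertions now follow
from~(\ref{eq:word}) and Lemma~\ref{le:move}.
\endproof

Thus $G_{j-1}$ has no cycles.  A part of the switches of round $j$ can
still create cycles, because in $V$ the two ends of a block $Z$ usually
belong to different switches.  We prevent this by ordering the switches.

\begin{proposition}
\label{prop:order}
The switches of round $j$ can be divided into $D$ batches with the following
property.  There is a set of at most $2N/D$ edges of $G_{j-1}$, removed by
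none of these switches, that meets every cycle in every state of~$G_{j-1}$.
\end{proposition}

\proof
Let $u$ be a letter with $t(u)=j$ and $\s u\ne u$.  At time $j-1$, let
$\be^{-s}u,\dots,\be^{-1}u$ be the maximal sequence of placed letters before
$u$ on~$\be$, where $0\leq s<L$.  Put $y=\be^{-s}u$ and $z(u)=\al^{-1}y$.
The letter $z(u)$ is open.  If it is paired, put
$$
y'=\al\mu z(u),\qquad u^*=\be^sy' .
$$
By row~(iii), $y^-y'^-$ is an edge of $G_{j-1}$.  We call it the {\it middle
edge\/} of~$u$.  It is kept in round $j$, since $t(\be^{-1}y)\ne j$
by~(\ref{eq:time}).

The color-reversing isomorphism between the balls of radius $22L$ around
$z(u)$ and $\mu z(u)$ sends $u$ to~$u^*$.  Therefore $u^*$ has the role of
$\bar u$, and $z(u^*)=\mu z(u)$, and $u^{**}=u$.  On the chain of $z(u)$
this isomorphism agrees with $\mu$, because both commute with~$\s$ there.
Hence
\begin{equation}
\label{eq:same}
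u^*=\mu u\quad\textrm{if $u$ and $z(u)$ lie in the same chain.}
\end{equation}

If $u$ is paired, let $S(u)$ be the switch that places $u$ and $\mu u$.
One of these two letters has the first position of $Z$, and the other has
the last.  Call them {\it first\/} and {\it last}.  For every first letter
$u$ for which $u^*$ is defined and paired, draw an arrow $S(u^*)\to S(u)$.
Here $u^*$ is last.  Each switch has at most one incoming and one outgoing
arrow.

We claim that a cycle of at most $D$ arrows is a loop.  Such a cycle gives a
cyclic sequence of first letters with $u_{i+1}=\mu u_i^*$.  Follow
$$
u_i,\ \dots,\ z(u_i),\ z(u_i^*),\ \dots,\ u_i^*,\ u_{i+1}
$$
in the chain graph, where each row of dots stands for at most $L$ steps
along $\al$ and~$\be$, and the other two steps use pairing edges.
We get a closed walk of length at most $(2L+2)D$.  By
Proposition~\ref{prop:pairing}, its pairing edges are bridges of the
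subgraph that it traverses.  After the other edges are contracted, it is a
closed walk in a tree, so it turns back somewhere.  At that place it leaves
by a pairing edge from the very chain that it entered by the preceding
pairing edge.  This means that $w$ and $z(w)$ lie in the same chain for some
$w=u_i$ or $w=u_i^*$.  By~(\ref{eq:same}), $u_{i+1}=u_i$, as claimed.

We can therefore delete at most $2N/D$ arrows so that only loops and paths
with at most $D$ switches remain.  Put the $i$-th switch of each path in the
$i$-th batch, and the loops in the first batch.  For each deleted arrow
$S(u^*)\to S(u)$, mark the middle edge of~$u$.

Suppose that a cycle in some state has no marked edge.  By
Lemma~\ref{le:roles}, the position increases along all its edges, except for
new edges from the last position of $Q$ to the first position of~$Z$.
Consider such an edge.  It enters a first letter $u$, and $S(u)$ has been
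applied.  From $u$ the cycle follows edges of $G_{j-1}$ until it reaches the
last position of~$Z$.  By rows (iii) and~(iv), this part of the cycle is
$$
u,\ \be^{-1}u,\ \dots,\ y,\ y',\ \be y',\ \dots,\ u^* .
$$
The cycle leaves $u^*$ by an edge at $(u^*)^+$, so $u^*$ is paired.
The middle edge of $u$ is not marked, so the arrow $S(u^*)\to S(u)$ was not
deleted.  Thus $S(u^*)$ equals $S(u)$ or lies in an earlier batch, and it
too has been applied.  So the cycle goes from $u^*$ to the first position
of~$U$.  The whole passage leads from the last position of $Q$ to the first
position of $U$, and raises the position by one.  Hence the position
increases around the cycle, which is impossible.
\endproof

\section{Rounds}
\label{se:rounds}

It remains to join the paths of $G_j$ at their anchors.  There are too many
anchors to rearrange them in every round, so we join them once and for all.

\proofof{Theorem~\ref{th:main}}
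Assume that $\eps<1$.  Choose $L\geq100/\eps$, which determines~$R$.
Put $\eta=\eps/(100R)$, choose $D\geq4/\eta$, and take $\ell$ from
Corollary~\ref{cor:batches}.  We may assume that $N$ is large in terms of
these parameters, because shorter permutations can be sorted by boundedly
many reversals.  Take the pairing of Proposition~\ref{prop:pairing}.

The {\it history\/} of an anchor is the list of its directions in rounds
$1,\dots,R$.  A paired anchor $b$ has the history opposite to that of
$\mu b$, since $\mu b$ has the roles of~$\bar b$.  So opposite histories are
equally frequent among the paired anchors.  The union of $G_0,\dots,G_R$ has
bounded degree.  Using Lemma~\ref{le:girth} in this union, match all but
$O(1)$ paired anchors to anchors with opposite histories.  For matched
anchors $b$ and $b'$, add the {\it link\/} $b^+b'^+$ to every~$G_j$.
In every round a link joins an exit to an entrance.  No link lies on a cycle
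of length at most $\ell$ in the union.

Now only $O(\sqrt N)$ ends lie on no edge.  Direct the letters as in round
$j$, and complete $G_{j-1}$ with its links to a permutation $\ga_j$ by
$O(\sqrt N)$ arbitrary edges.  Let $\ga_j'$ be the result of applying the
$m_j$ switches of round $j$ to~$\ga_j$.  Each pair of letters gives at most
one switch, so
$$
m_1+\cdots+m_R\leq N/2 .
$$

Divide the switches of round $j$ into batches by
Proposition~\ref{prop:order}.  Let $E$ consist of the initial letters of the
edges given by that proposition and of the arbitrary edges.  These letters
belong to no switch, and $|E|\leq2N/D+O(\sqrt N)\leq\eta N$.  In any state,
a cycle that misses $E$ must contain a link, so it is longer than~$\ell$.
Corollary~\ref{cor:batches} gives
$$
c(\ga_j),\,c(\ga_j')\leq2\eta N,\qquad
d(\ga_j,\ga_j')\leq m_j+5\eta N .
$$

Choose tours $\la_j$ of $\ga_j$ and $\la_j'$ of $\ga_j'$.  We sort along the
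sequence
$$
\al,\ \la_1,\ \la_1',\ \la_2,\ \la_2',\ \dots,\ \la_R,\ \la_R',\ \be .
$$
The passage from $\la_j$ to $\la_j'$ takes at most $m_j+5\eta N$
transpositions.

Both $\ga_j'$ and $\ga_{j+1}$ consist of $G_j$, the links, and $O(\sqrt N)$
other edges.  So $\la_j'$ and $\la_{j+1}$ share all but
$4\eta N+O(\sqrt N)$ undirected edges.  By property~{\bf 3}, they are
connected by at most $9\eta N$ transpositions and one reversal.

Finally, let $x$ be a paired letter that is not an anchor.  Then $G_0$
contains the edge $x^+(\al x)^-$ by row~(i), and $G_R$ contains the edge
$x^+(\be x)^-$ by row~(iv).  There are at most $6N/L$ anchors.  So by
property~{\bf 3}, each of the passages from $\al$ to $\la_1$ and from
$\la_R'$ to $\be$ takes at most $12N/L+9\eta N$ transpositions and one
reversal.

Altogether we use at most $R+1$ reversals, and the number of transpositions
is at most
$$
\frac N2+\frac{24N}{L}+(14R+9)\,\eta N
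\ \leq\ \Bigl(\frac12+\frac{47}{100}\,\eps\Bigr)N
\ \leq\ \Bigl(\frac12+\eps\Bigr)n .
$$
\endproof

\end{document}
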